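\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BR}{\mathfrak{B}R}
\newcommand{\Kp}{K^{\partial}}
\newcommand{\Gp}{G^{\partial}}
\newcommand{\Einf}{\mathbb{E}_{\infty}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
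\newcommand{\Nec}{\mathsf{Nec}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\RBS}{RBS}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title{D\'evissage and Localization for Partial $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Quillen's d\'evissage and localization theorems hold before group completion, that is, for Yuan's partial $K$-theory of abelian categories. Localization takes the form of a cofiber sequence of $\Einf$-monoids, and we give a condition under which it yields a fiber sequence. Using this, we determine the partial $K$-theory of coherent sheaves on any noetherian scheme in terms of $G$-theory and the unstable $K$-theory of its residue fields. In particular, on an integral scheme with infinite function field the sheaves of generic rank $n$ compute $G_i$ for $i<n$, whatever the dimension.
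\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quillen's foundational paper \cite{Q} reduces most calculations in higher algebraic $K$-theory to a few general theorems, two of which are specific to abelian categories: \emph{d\'evissage} and \emph{localization}. These concern the space $K(\cC)$, which is obtained from an exact category $\cC$ by doing two things at once: short exact sequences are made to split, and objects are given additive inverses. The two steps were separated by Yuan \cite{Y}. His \emph{partial $K$-theory} $\Kp(\cC)$ is the $\Einf$-monoid produced by the first step alone, and $K(\cC)$ is its group completion.

This finer invariant is a form of unstable $K$-theory. By a theorem of \O rsnes Jansen \cite[\S 7]{J}, the partial $K$-theory of a ring is the disjoint union of the classifying spaces of the reductive Borel--Serre categories $\RBS(M)$ of \cite{CJ}, where $M$ runs over the isomorphism classes of finitely generated projective modules. For an infinite field $F$ it is $\coprod_n BGL_n(F)^+$, while for a finite field of characteristic $p$ its components have the mod $p$ homology of a point \cite{CJ,Y}.

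The aim of this paper is to decide whether d\'evissage and localization hold before group completion. We know of no earlier answer beyond $\pi_0$. Quillen's arguments take place in the classifying space of the $Q$-construction, which only remembers the group completion. We prove both theorems, under exactly Quillen's hypotheses. Informally, the two main consequences are the following:
\begin{itemize}
\item The partial $K$-theory of a finite length abelian category depends only on the endomorphism rings of its simple objects.
\item For coherent sheaves on a noetherian scheme, all of the unstable information is concentrated at the generic points of their supports.
\end{itemize}

\subsubsection*{D\'evissage and localization}
Our first theorem has the same statement as \cite[\S 5, Theorem 4]{Q}, with $\Kp$ in place of $K$:

\begin{thmA}\label{thm:dev}
Let $\cB$ be an abelian category and $\cA\subseteq\cB$ a non-empty full subcategory closed under subobjects, quotients and finite direct sums. If every object of $\cB$ has a finite filtration with graded pieces in $\cA$, then $\Kp(\cA)\to\Kp(\cB)$ is an equivalence.
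\end{thmA}

Localization needs more care, since fiber and cofiber sequences of $\Einf$-monoids are different things. The statement that holds in general is the one about cofibers:

\begin{thmA}\label{thm:loc}
For every Serre subcategory $\cA$ of an abelian category $\cB$,
\[ \Kp(\cA)\longrightarrow\Kp(\cB)\longrightarrow\Kp(\cB/\cA) \]
is a cofiber sequence of $\Einf$-monoids.
\end{thmA}

Group completion turns this into \cite[\S 5, Theorem 5]{Q}. The monoid $\Kp_0(\cB):=\pi_0\Kp(\cB)$ is known as the \emph{Grothendieck monoid} of $\cB$, and on $\pi_0$ Theorem~\ref{thm:loc} recovers the quotient formula for Serre subcategories of Enomoto and Saito \cite[\S 4]{ES}.

To get a fiber sequence we restrict to suitable components. For $v\in\Kp_0(\cB/\cA)$, let $\Kp(\cB/\cA)_v$ be the corresponding component and $\Kp(\cB)_v$ its preimage. We say that $v$ \emph{absorbs} $\cA$ if, for every $B\in\cB$ lying over $v$ and every $A\in\cA$, there is a subobject $B'\subseteq B$ such that $B/B'\in\cA$ and $[A]$ is a summand of $[B/B']$ in $\Kp_0(\cA)$. For example, if $\cB$ consists of the finitely generated abelian groups and $\cA$ of the finite ones, then every positive rank absorbs $\cA$.

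\begin{thmA}\label{thm:fib}
If $v$ absorbs $\cA$, then the square
\[
\begin{tikzcd}
\Kp(\cB)_v \ar[r]\ar[d] & K(\cB)\ar[d]\\
\Kp(\cB/\cA)_v \ar[r] & K(\cB/\cA)
\end{tikzcd}
\]
is cartesian. In particular, the fibers of $\Kp(\cB)_v\to\Kp(\cB/\cA)_v$ are equivalent to the group-completed space $K(\cA)$.
\end{thmA}

Some hypothesis is needed here, since the fiber over $v=0$ is $\Kp(\cA)$. We do not determine the fibers for arbitrary $v$.

\subsubsection*{Coherent sheaves}
For a noetherian scheme $X$ we write $\Gp(X):=\Kp(\Coh X)$ and $G(X):=K(\Coh X)$. The \emph{type} of a coherent sheaf is the pair $(Z,\nu)$, where $Z$ is its support and $\nu(\eta)\geq1$ is the length of its stalk at each generic point $\eta$ of $Z$. The space $\Gp(X)$ is the disjoint union of subspaces $\Gp(X)_{Z,\nu}$ indexed by the types, and we can identify all of these:

\begin{thmA}\label{thm:coh}
For every noetherian scheme $X$ and every type $(Z,\nu)$ there is a cartesian square
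\[
\begin{tikzcd}
\Gp(X)_{Z,\nu}\ar[r]\ar[d] & G(Z)\ar[d]\\
\prod_\eta \Kp(k(\eta))_{\nu(\eta)}\ar[r] & \prod_\eta K(k(\eta)).
\end{tikzcd}
\]
Here $Z$ has its reduced structure, $\eta$ runs over its generic points, and for a field $k$ we write $\Kp(k)_n\simeq|\RBS(k^n)|$ for the component of $k^n$.
\end{thmA}

Thus questions of stability for coherent sheaves reduce to the case of a field:

\begin{corA}\label{cor:stab}
Let $X$ be a noetherian scheme.
\begin{enumerate}
\item The Grothendieck monoid of $\Coh X$ is in bijection with the set of pairs $(Z,\alpha)$, where $Z\subseteq X$ is closed and $\alpha\in G_0(Z)$ has positive rank at every generic point of $Z$.
\item Suppose $X$ is integral with infinite function field, and let $n\geq1$. Then the map $\Gp(X)_n\to G(X)_n$ between the subspaces of generic rank $n$ is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.
\end{enumerate}
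\end{corA}

Part (1) has two precursors: Brookfield \cite{B} studied the Grothendieck monoid of noetherian modules, and Saito \cite{Sa} computed it for smooth projective curves. In part (2) the range does not depend on the dimension of $X$, whereas stability theorems for general linear groups, such as \cite[Theorem 3.10]{Sch}, involve the stable rank. We also show that $\Gp$ satisfies Mayer--Vietoris for open covers, and that Quillen's resolution theorem \emph{fails} for $\Kp$, even in positive rank.

\subsubsection*{Directed homotopies}
Our proofs treat the $S_\bullet$-construction as a presentation of an $\infty$-category, which we analyze with the necklace formula of \cite{BS}. A simplicial homotopy then induces a natural transformation that need not be invertible, so we use only homotopies that are stationary at an initial vertex. For additivity and d\'evissage such homotopies can be extracted from the classical proofs of Waldhausen \cite[\S 1.4]{W} and Quillen \cite[\S 5]{Q}, and we claim no originality for the additivity theorem, which we need as a tool. For localization we construct a homotopy in an enlargement of the $S_\bullet$-construction whose diagrams are only exact modulo $\cA$. Theorem~\ref{thm:fib} requires a further argument, in which we write $\Kp(\cB)$ as a colimit of free $\Kp(\cA)$-spaces.

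\subsubsection*{Organization}
We set up partial $K$-theory and prove additivity in \S\ref{sec:K}. Theorem~\ref{thm:dev} is proved in \S\ref{sec:dev}, Theorem~\ref{thm:loc} in \S\ref{sec:loc}, and Theorem~\ref{thm:fib} in \S\ref{sec:fib}. In \S\ref{sec:coh} we apply these to coherent sheaves.

Throughout, exact and abelian categories are essentially small ordinary categories. Limits and colimits of spaces are taken in the $\infty$-category $\cS$ of spaces, and $|-|$ denotes both classifying spaces and geometric realizations.

\section{Partial $K$-theory}\label{sec:K}

We collect the properties of Segalification that we need in \S\ref{sec:seg}. In \S\ref{sec:add} we recall the definition of partial $K$-theory and show that it is additive.

\subsection{Segalification}\label{sec:seg}

\begin{notation}
We regard simplicial sets as levelwise discrete simplicial spaces, and call a simplicial space $X$ \emph{reduced} if $X_0\simeq *$. Let $L$ be the left adjoint to the inclusion of (not necessarily complete) Segal spaces into simplicial spaces. A map is an \emph{$L$-equivalence} if $L$ inverts it. For vertices $x,y$ of $X$, we write $LX(x,y)$ for the corresponding mapping space of $LX$. A \emph{necklace} is a simplicial set $\Delta^{n_1}\vee\dots\vee\Delta^{n_k}$ formed by joining simplices end to end, and $\Nec$ is the category of necklaces and maps that preserve the two endpoints.
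\end{notation}

The following formula is due to Barkan and Steinebrunner. It extends results of Dugger--Spivak \cite{DS} for simplicial sets and of Yuan \cite{Y} for reduced simplicial spaces.

\begin{thm}[{\cite[Theorem A]{BS}}]\label{thm:nec}
For a simplicial space $X$ we have $(LX)_0\simeq X_0$, and there is a natural equivalence over $X_0\times X_0$
\[ \colim_{N\in\Nec^\op}\Map(N,X)\xrightarrow{\ \sim\ }(LX)_1, \]
which takes a necklace in $X$ to its composite in $LX$.
\end{thm}

\begin{observation}\label{obs:L}
We will use the following three facts.
\begin{enumerate}
\item On reduced simplicial spaces, $X\mapsto(LX)_1$ preserves sifted colimits. Indeed, for reduced $X$ the space $\Map(N,X)$ is the finite product $\prod_iX_{n_i}$.
\item Suppose $X$ maps to the nerve of a poset, and let $X'\subseteq X$ be the preimage of an interval. Then $LX'(x,y)\simeq LX(x,y)$ for all vertices $x,y$ of $X'$, since every necklace from $x$ to $y$ lies in $X'$.
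\item Suppose $X\simeq\colim_iX_i$. A map over $X$ is an $L$-equivalence if its pullback to each $X_i$ is one. This holds because colimits of simplicial spaces are universal and $L$ preserves colimits.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:htpy}
Segal spaces form an exponential ideal \cite[Theorem 7.1]{R}, so $L$ preserves finite products. A simplicial homotopy $h\colon X\times\Delta^1\to Y$ from $f$ to $g$ therefore gives a natural transformation $LX\times\Delta^1\to LY$. Its component at a vertex $x$ is an edge $h_x\colon f(x)\to g(x)$ of $Y$. If $h_x$ is degenerate, naturality says that for every vertex $y$ the two maps
\[ LX(x,y)\longrightarrow LY(g(x),g(y)),\qquad \gamma\mapsto g(\gamma)\quad\text{and}\quad\gamma\mapsto h_y\circ f(\gamma), \]
are homotopic.
\end{observation}

\subsection{Additivity}\label{sec:add}

\begin{notation}
For an exact category $\cC$, let $S_n\cC$ be the category of functors $M\colon\Ar[n]\to\cC$ such that $M_{ii}=0$ and $M_{ij}\to M_{ik}\to M_{jk}$ is short exact for all $i\le j\le k$. This is an exact category, with exactness tested levelwise. It is equivalent to the category of objects $M_{0n}$ equipped with an admissible filtration $M_{01}\subseteq\dots\subseteq M_{0n}$, and we call $M_{0n}$ the \emph{total object}. We write $s\cC$ for the reduced simplicial space of maximal subgroupoids $[n]\mapsto(S_n\cC)^\simeq$.
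\end{notation}

\begin{defn}[{\cite[\S 4]{Y}}]
The \emph{partial $K$-theory} of $\cC$ is $\Kp(\cC):=(Ls\cC)_1$.
\end{defn}

The functor $\Kp$ preserves finite products, so direct sums make $\Kp(\cC)$ an $\Einf$-monoid, naturally in $\cC$. The canonical map $\cC^\simeq\to\Kp(\cC)$ is a map of $\Einf$-monoids, and a direct sum of exact functors induces the sum of the corresponding maps. By \cite[\S 4]{Y}, the group completion of $\Kp(\cC)$ is $K(\cC)$, and $\Kp_0(\cC)$ is the monoid generated by the objects of $\cC$, subject to $[0]=0$ and to $[B]=[A]+[C]$ for each short exact sequence $A\to B\to C$. Every element is of the form $[B]$. We write $x\le y$ in $\Kp_0(\cC)$ if $y=x+z$ for some $z$.

\begin{observation}\label{obs:serre}
A point of $\Map(N,s\cC)$ is a list of filtered objects, and its class in $\Kp_0(\cC)$ is the sum of the classes of their total objects. Suppose $\cA$ is a Serre subcategory of an abelian category $\cB$. Whether an object lies in $\cA$ depends only on its class in $\Kp_0(\cB)$, and $\Map(N,s\cA)$ is the preimage of these classes in $\Map(N,s\cB)$. Theorem~\ref{thm:nec} thus shows that $\Kp(\cA)\to\Kp(\cB)$ is an inclusion of components.
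\end{observation}

The next proof uses the dual of the homotopy in Waldhausen's proof of \cite[Theorem 1.4.2]{W}.

\begin{propn}\label{propn:add}
The functor $S_2\cC\to\cC\times\cC$ that takes a short exact sequence to its subobject and its quotient induces an equivalence on $\Kp$.
\end{propn}

\begin{proof}
We show that $s(S_2\cC)\to s\cC\times s\cC$ is an $L$-equivalence. By Observation~\ref{obs:L}(3) it suffices to do so after pulling back along each simplex $\sigma\colon\Delta^n\to s\cC$ of the second factor. This gives a map
\[ (r,p)\colon Y\longrightarrow s\cC\times\Delta^n, \]
where an $m$-simplex of $Y$ consists of a map $u\colon[m]\to[n]$ and a short exact sequence $A\to B\to u^*\sigma$ in $S_m\cC$, and $r$ records $A$. The map $(r,p)$ is bijective on vertices, and $LY(i,j)$ is empty for $i>j$. We must therefore show that $r\colon LY(i,j)\to\Kp(\cC)$ is an equivalence for $i\le j$. By Observation~\ref{obs:L}(2) we may restrict $\sigma$ to $[i,n]$, and so assume $i=0$.

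Let $\iota\colon s\cC\to Y$ be the inclusion of the fiber over the vertex $0$, so that $r\iota\simeq\id$. Given an $m$-simplex of $Y$ as above and $\alpha\colon[m]\to[1]$, put
\[ u^\alpha(k):=\begin{cases}0,&\alpha(k)=0,\\ u(k),&\alpha(k)=1.\end{cases} \]
Since $u^\alpha\le u$, we have a map $(u^\alpha)^*\sigma\to u^*\sigma$ in $S_m\cC$. Pulling back along it gives a short exact sequence $A\to B^\alpha\to(u^\alpha)^*\sigma$. These pullbacks are computed levelwise, so the construction is compatible with simplicial operators and defines a homotopy $h\colon Y\times\Delta^1\to Y$ from $\iota r$ to $\id_Y$.

The edge $h_j$ is the sequence $0\to\sigma_{0j}\to\sigma_{0j}$. In particular $h_0$ is degenerate, and so is $r(h_j)$ for every $j$. Consider the map $\Kp(\cC)\to LY(0,j)$ given by $a\mapsto h_j\circ\iota(a)$. It is right inverse to $r$ because $r(h_j)$ is degenerate, and left inverse to $r$ by Observation~\ref{obs:htpy}.
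\end{proof}

\begin{notation}
A \emph{pair} $(\cB,\cA)$ is an abelian category together with a Serre subcategory, and $q\colon\cB\to\cB/\cA$ denotes the quotient functor. A subobject $B'\subseteq B$ is \emph{large} if $B/B'\in\cA$. We write $m_p\cB\subseteq\Fun([p],\cB)$ for the exact category of chains $B_0\to\dots\to B_p$ of monomorphisms with cokernels in $\cA$. For the pair $(\cA,\cA)$ we have $m_p\cA\simeq S_{p+1}\cA$.
\end{notation}

\begin{cor}\label{cor:add}\leavevmode
\begin{enumerate}
\item If $F'\to F\to F''$ is a short exact sequence of exact functors, then $\Kp(F)\simeq\Kp(F')+\Kp(F'')$.
\item For a pair $(\cB,\cA)$, the functor $B_\bullet\mapsto(B_0,B_1/B_0,\dots,B_p/B_{p-1})$ induces an equivalence $\Kp(m_p\cB)\simeq\Kp(\cB)\times\Kp(\cA)^p$. The inverse is induced by $(B,A_1,\dots,A_p)\mapsto(B\to B\oplus A_1\to\cdots)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) it suffices to treat the universal sequence of functors $S_2\cC\to\cC$. The claim is clear after restricting along the functor $\cC\times\cC\to S_2\cC$ of split sequences, which is an equivalence on $\Kp$ by Proposition~\ref{propn:add}.

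In (2), the composite on $\cB\times\cA^p$ is the identity. The identity of $m_p\cB$ is filtered by the exact subfunctors $B_\bullet\mapsto(B_0\to\dots\to B_k=\dots=B_k)$, and the sum of the graded pieces is the other composite. Now apply (1).
\end{proof}

\section{D\'evissage}\label{sec:dev}

To prove Theorem~\ref{thm:dev} we first write $s\cB$ as a colimit of posets of subobjects in \S\ref{sec:sub}. This reduces the theorem to a statement about a single object, which we verify in \S\ref{sec:short}.

\subsection{Posets of subobjects}\label{sec:sub}

Let $\cB$ be an abelian category. Recall that a morphism $B'\to B$ in Quillen's category $Q\cB$ is an identification of $B'$ with a subquotient $U'/U$ of $B$. It identifies the poset $\Sub(B')$ of subobjects of $B'$ with the interval $[U,U']$ in $\Sub(B)$, and this makes $\Sub$ a functor on $Q\cB$. We identify posets with their nerves. Sending a chain $U_0\subseteq\dots\subseteq U_n$ to $(U_j/U_i)_{i\le j}$ defines a map $\Sub(B)\to s\cB$, natural in $B\in Q\cB$.

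\begin{lemma}\label{lem:sub}
These maps give an equivalence $\colim_{B\in Q\cB}\Sub(B)\simeq s\cB$ of simplicial spaces.
\end{lemma}

\begin{proof}
In degree $n$ the colimit is the classifying space of the category of pairs $(B,U_\bullet)$, where $U_0\subseteq\dots\subseteq U_n$ is a chain in $B$. The full subcategory of those pairs with $U_0=0$ and $U_n=B$ is equivalent to $(S_n\cB)^\simeq$. A morphism from an object of this subcategory to $(B,U_\bullet)$ is the same as an isomorphism of filtered objects with $U_n/U_0$. The inclusion therefore has the right adjoint $(B,U_\bullet)\mapsto U_\bullet/U_0$, which is thus an equivalence on classifying spaces.
\end{proof}

\subsection{Short chains}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Since $\cA$ is closed under subquotients, $s\cA\subseteq s\cB$ consists of the simplices whose total object lies in $\cA$. Its preimage in $\Sub(B)$ is the simplicial subset $Y_B$ of chains with $U_n/U_0\in\cA$. By Lemma~\ref{lem:sub} and Observation~\ref{obs:L}(3), it is enough to show that $Y_B\to\Sub(B)$ is an $L$-equivalence for every $B$.

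This map is bijective on vertices, and $LY_B(U,U')$ is empty unless $U\subseteq U'$. In that case Observation~\ref{obs:L}(2) identifies it with $LY_{U'/U}(0,U'/U)$. It thus remains to prove that $LY_B(0,B)$ is contractible for all $B$.

We induct on the length of a filtration of $B$ with graded pieces in $\cA$. For $B=0$ we have $Y_B=\Delta^0$. Otherwise choose $B'\subseteq B$ such that $B/B'\in\cA$ and $B'$ has a shorter filtration. For a simplex $U_\bullet$ of $Y_B$ and $\alpha\colon[n]\to[1]$, put
\[ U^\alpha_k:=\begin{cases}U_k\cap B',&\alpha(k)=0,\\ U_k,&\alpha(k)=1.\end{cases} \]
Then $U^\alpha_n/U^\alpha_0$ is a subquotient of $U_n/(U_0\cap B')$. As in Quillen's proof, the latter lies in $\cA$ because it embeds in $U_n/U_0\oplus B/B'$. We thus get a homotopy $h\colon Y_B\times\Delta^1\to Y_B$ from $(-)\cap B'$ to the identity, and $h_0$ is degenerate. The map $(-)\cap B'$ factors through $Y_{B'}$, so by Observation~\ref{obs:htpy} the identity of $LY_B(0,B)$ factors through $LY_{B'}(0,B')$. This space is contractible by induction.
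\end{proof}

\begin{cor}\label{cor:length}
If every object of $\cB$ has finite length, then
\[ \Kp(\cB)\simeq\bigoplus_S\Kp(\mathrm{End}(S)), \]
where the coproduct of $\Einf$-monoids runs over the isomorphism classes of simple objects.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:dev} to the semisimple objects. These form a filtered union of finite products of categories of finite-dimensional vector spaces over the division rings $\mathrm{End}(S)$, and $\Kp$ preserves filtered colimits and finite products.
\end{proof}

\begin{ex}
The partial $K$-theory of finite abelian $p$-groups agrees with $\Kp(\mathbb{F}_p)$. By \cite[Theorem 5.2]{Y}, it therefore has the mod $p$ homology of the discrete monoid $\mathbb{N}$.
\end{ex}

\section{Localization}\label{sec:loc}

For a pair $(\cB,\cA)$, let $\Phi(\cB,\cA)$ be the cofiber of $\Kp(\cA)\to\Kp(\cB)$ in $\Einf$-monoids. The map of pairs $(\cB,\cA)\to(\cB/\cA,0)$ induces a map $\Phi(\cB,\cA)\to\Kp(\cB/\cA)$, and Theorem~\ref{thm:loc} asserts that this is an equivalence. We give a simplicial model for $\Phi$ in \S\ref{sec:model}, and use it in \S\ref{sec:inv} to show that $\Phi$ identifies functors that are related by an isomorphism modulo $\cA$. The theorem is deduced from this in \S\ref{sec:cof}.

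\subsection{A model for the cofiber}\label{sec:model}

\begin{notation}
Let $mS_n\cB$ be the wide subcategory of $S_n\cB$ whose morphisms are the levelwise monomorphisms with cokernels in $\cA$. In terms of filtered objects, these are the inclusions of large subobjects with the induced filtration. The groupoid of chains of $p$ composable morphisms in $mS_n\cB$ is $(S_nm_p\cB)^\simeq$. In other words, $[p]\mapsto(S_nm_p\cB)^\simeq$ is the Rezk nerve of $mS_n\cB$.
\end{notation}

The following is the analogue for $\Kp$ of Waldhausen's description of relative $K$-theory \cite[\S 1.5]{W}.

\begin{lemma}\label{lem:model}
There are equivalences $\Phi(\cB,\cA)\simeq|\Kp(m_\bullet\cB)|\simeq(L|mS_\bullet\cB|)_1$, natural in the pair $(\cB,\cA)$.
\end{lemma}

\begin{proof}
The second equivalence follows from Observation~\ref{obs:L}(1). For the first, the constant chains give a square of simplicial $\Einf$-monoids
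\[
\begin{tikzcd}
\Kp(\cA)\ar[r]\ar[d] & \Kp(m_\bullet\cA)\ar[d]\\
\Kp(\cB)\ar[r] & \Kp(m_\bullet\cB).
\end{tikzcd}
\]
This is a levelwise pushout, since by Corollary~\ref{cor:add}(2) both horizontal maps in degree $p$ are given by taking the coproduct with $\Kp(\cA)^p$, compatibly with the vertical maps. It remains a pushout after geometric realization. Finally, each category $mS_n\cA$ has an initial object, so $|\Kp(m_\bullet\cA)|\simeq(L|mS_\bullet\cA|)_1$ is contractible.
\end{proof}

\subsection{Homotopy invariance}\label{sec:inv}

An \emph{$\cA$-isomorphism} is a morphism in $\cB$ whose kernel and cokernel lie in $\cA$. The kernel and cokernel of a natural $\cA$-isomorphism need not be exact functors, so additivity does not apply to it. Instead, we enlarge the $S_\bullet$-construction until such a transformation defines a simplicial homotopy.

\begin{defn}
Let $T_n\cB$ be the category whose objects are the functors $M\colon\Ar[n]\to\cB$ such that
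\begin{enumerate}
\item[(a)] $M_{ii}=0$ for all $i$,
\item[(b)] $qM$ lies in $S_n(\cB/\cA)$,
\item[(c)] $M_{ij}\to M_{ik}$ is a monomorphism for all $i\le j\le k$,
\end{enumerate}
and whose morphisms are the levelwise monomorphisms with cokernels in $\cA$. These form a simplicial category, and $mS_n\cB$ is a full subcategory of $T_n\cB$.
\end{defn}

\begin{lemma}\label{lem:T}
The inclusion induces an equivalence $|mS_n\cB|\simeq|T_n\cB|$ for every $n$.
\end{lemma}

\begin{proof}
For $M\in T_n\cB$ let $I_i:=\im(M_{0n}\to M_{in})$, and define
\[ M'_{ij}:=\ker(M_{in}\to M_{jn}),\qquad M''_{ij}:=\ker(I_i\to I_j). \]
Both $M'$ and $M''$ are functors on $\Ar[n]$, and $M''_{ij}\subseteq M'_{ij}\subseteq M_{in}$. The map $M_{ij}\to M_{in}$ is a monomorphism by (c). It lands in $M'_{ij}$, since $M_{ij}\to M_{jn}$ factors through $M_{jj}=0$. We thus have levelwise monomorphisms
\[ M\longrightarrow M'\longleftarrow M''. \]
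These are isomorphisms if $M\in S_n\cB$. The construction commutes with the exact functor $q$, so by (b) they always become isomorphisms in $\cB/\cA$. Hence $M'$ and $M''$ satisfy (b), and the two maps have cokernels in $\cA$. Conditions (a) and (c) for $M'$ and $M''$ are clear. Moreover, $M''\in S_n\cB$ because the maps $I_i\to I_j$ are epimorphisms.

A morphism in $T_n\cB$ induces levelwise monomorphisms on $M'$ and $M''$, as their entries are subobjects of the $M_{in}$, and these again become invertible in $\cB/\cA$. So $M\mapsto M''$ is a functor $T_n\cB\to mS_n\cB$, and the natural zigzag above shows that it is homotopy inverse to the inclusion.
\end{proof}

\begin{propn}\label{propn:inv}
Let $F,G\colon(\cB',\cA')\to(\cB,\cA)$ be exact functors of pairs, and let $f\colon F\to G$ be a natural transformation whose components are $\cA$-isomorphisms. Then $\Phi(F)$ and $\Phi(G)$ are homotopic as maps of spaces.
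\end{propn}

\begin{proof}
Regard $f$ as a functor $\cB'\times[1]\to\cB$. For $M\in S_n\cB'$ and $\alpha\colon[n]\to[1]$, let $M^\alpha$ be its composite with the functor
\[ \Ar[n]\longrightarrow\cB'\times[1],\qquad(i,j)\mapsto(M_{ij},\alpha(i)). \]
Thus $M^\alpha_{ij}$ is $FM_{ij}$ if $\alpha(i)=0$ and $GM_{ij}$ if $\alpha(i)=1$. Condition (a) is clear, and (b) holds because $qM^\alpha\cong qFM$. Condition (c) holds because $M^\alpha_{ij}\to M^\alpha_{ik}$ is the image of a monomorphism under either $F$ or $G$. Hence $M^\alpha\in T_n\cB$.

This construction takes morphisms in $mS_n\cB'$ to morphisms in $T_n\cB$, and it commutes with simplicial operators. Using Lemma~\ref{lem:T}, we obtain a homotopy
\[ |mS_\bullet\cB'|\times\Delta^1\longrightarrow|T_\bullet\cB|\simeq|mS_\bullet\cB| \]
from the map induced by $F$ to the map induced by $G$. Its edge at the unique vertex is the zero object, which is degenerate. The result now follows from Observation~\ref{obs:htpy} and Lemma~\ref{lem:model}.
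\end{proof}

\subsection{The cofiber sequence}\label{sec:cof}

\begin{notation}
Let $w_p\cB\subseteq\Fun([p],\cB)$ be the full subcategory of chains of $\cA$-isomorphisms. It is closed under kernels, cokernels and direct sums, so it is abelian, and it contains $w_p\cA=\Fun([p],\cA)$ as a Serre subcategory. Let $wS_n\cB$ be the wide subcategory of levelwise $\cA$-isomorphisms in $S_n\cB$. Its Rezk nerve is $[p]\mapsto(S_nw_p\cB)^\simeq$.
\end{notation}

\begin{lemma}\label{lem:w}
The functor $q$ induces an equivalence $|\Kp(w_\bullet\cB)|\simeq\Kp(\cB/\cA)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:L}(1) it suffices to show that $|wS_n\cB|\to S_n(\cB/\cA)^\simeq$ is an equivalence for all $n$. The target is a groupoid, so it is enough to see that the fiber over each filtered object $V$ is cofiltered. This fiber is the category of filtered objects $B$ with a filtered isomorphism $qB\cong V$, and of filtered maps compatible with these isomorphisms.

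Every subobject of $qB$ is the image of a subobject of $B$. We can therefore lift the total object of $V$ and then each step of its filtration, and after replacing these lifts by their partial sums we get an object of the fiber. Given two objects $B$ and $B'$, lift the graph of the isomorphism $qB\cong qB'$ to a subobject $\Gamma\subseteq B\oplus B'$. With the induced filtration, $\Gamma$ is an object of the fiber that maps to both $B$ and $B'$. Given parallel morphisms $u,u'\colon B\to B'$, we have $q(u-u')=0$. Hence $\ker(u-u')$ is large in $B$, and with the induced filtration it is an object of the fiber whose inclusion equalizes $u$ and $u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Lemma~\ref{lem:w}, applied to $(\cA,\cA)$, shows that $|\Kp(w_\bullet\cA)|$ is contractible. Cofibers commute with geometric realizations, so the comparison map factors as
\[ \Phi(\cB,\cA)\longrightarrow|\Phi(w_\bullet\cB,w_\bullet\cA)|\xrightarrow{\ \sim\ }|\Kp(w_\bullet\cB)|\xrightarrow{\ \sim\ }\Kp(\cB/\cA), \]
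where the first map is induced by the functors $c\colon\cB\to w_p\cB$ of constant chains. It suffices to show that each $\Phi(c)$ is an equivalence. Let $e\colon w_p\cB\to\cB$ be evaluation at $0$. Then $ec=\id$, and the maps $B_0\to B_k$ define a natural transformation $ce\to\id$ whose components are $w_p\cA$-isomorphisms. By Proposition~\ref{propn:inv}, $\Phi(e)$ is homotopy inverse to $\Phi(c)$.
\end{proof}

\section{The fiber sequence}\label{sec:fib}

Fix a pair $(\cB,\cA)$ and put $R:=\Kp(\cA)$. Theorem~\ref{thm:loc} identifies $\Kp(\cB/\cA)$ with the quotient of $\Kp(\cB)$ by the action of $R$, so to prove Theorem~\ref{thm:fib} we must show that $R$ acts on $\Kp(\cB)_v$ by equivalences. We prove the corresponding statement for certain filtered colimits of free $R$-spaces in \S\ref{sec:free}, and reduce to this case in \S\ref{sec:abs}.

\subsection{Colimits of free $R$-spaces}\label{sec:free}

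\begin{notation}
By Corollary~\ref{cor:add}, $R_\bullet:=\Kp(S_\bullet\cA)$ is a reduced Segal space with $R_1=R$, and its composition is homotopic to the sum. It is complete, since the only invertible component of $R$ is that of $0$, which is contractible by Observation~\ref{obs:serre}. We write $\BR$ for the corresponding $\infty$-category with one object. An \emph{$R$-space} is a functor $\BR\to\cS$, and we call it \emph{local} if it inverts all morphisms. The local $R$-spaces are closed under colimits.
\end{notation}

\begin{observation}\label{obs:free}
The free cocartesian fibration on a functor $\pi\colon\cW\to\BR$ is $\cW\times_{\BR}\Ar(\BR)$; see \cite[Theorem 4.5]{GHN} or \cite[\S 2.1]{BHS}. Passing to classifying spaces fiberwise, we see that the unstraightening functor from $R$-spaces to $\infty$-categories over $\BR$ has the left adjoint
\[ \Fr(\cW)\simeq\colim_{w\in\cW^\op}\Map_{\BR}(\pi(w),-). \]
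In particular $\Fr$ preserves colimits, and it takes a left fibration to the $R$-space that classifies it.
\end{observation}

The next lemma is an instance of the cyclic permutation condition that is familiar from the theory of telescopes and group completion (see \cite{N}).

\begin{lemma}\label{lem:cyc}
Let $x\in R$ be the point given by an object $A\in\cA$, and let $\tau\colon R\to R$ be translation by $2x$. For $i\geq1$, $g\in\pi_1(R,x)$ and $a\in\pi_i(R,x)$, the element $\tau_*g$ acts trivially on $\tau_*a$.
\end{lemma}

\begin{proof}
Let $\mu\colon R^3\to R$ be the sum. Its $\Sigma_3$-invariance gives a homomorphism $\Sigma_3\to\pi_1(R,3x)$, through which $\Sigma_3$ acts on the classes $\mu_*(a_1,a_2,a_3)$ by permuting the entries. Since $\cA^\simeq\to R$ is a map of $\Einf$-monoids, this homomorphism factors through the permutation action on $A^{\oplus3}$.

A $3$-cycle lies in $SL_3(\mathbb{Z})$, and so is a product of elementary matrices. Each of these is an automorphism of a short exact sequence $A\to A^{\oplus3}\to A^{\oplus2}$ that is the identity on the outer terms. It is thus trivial in $\pi_1(R,3x)$ by Corollary~\ref{cor:add}(1). The $3$-cycles therefore act trivially, which gives $\tau_*a=\mu_*(a,0,0)=\mu_*(0,a,0)$. The element $\tau_*g=\mu_*(g,1,1)$ acts trivially on this class, because the two come from different factors of $R^3$.
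\end{proof}

\begin{propn}\label{propn:local}
Let $\cJ$ be a cofiltered category and $\pi\colon\cJ\to\BR$ a functor. Suppose that for every $j\in\cJ$ and $y\in\pi_0R$ there is a morphism $f\colon j'\to j$ with $y\le[\pi(f)]$. Then $\Fr(\cJ)$ is local.
\end{propn}

\begin{proof}
The underlying space $T$ of $\Fr(\cJ)$ is a filtered colimit of copies of $R$. The transition map for $f$ is homotopic to translation by $\pi(f)$, and a point $y\in R$ acts on each copy by a map homotopic to translation by $y$.

It follows that $H_*(T)$ is a filtered colimit of copies of the graded-commutative ring $H_*(R)$, along multiplication by the classes $[\pi(f)]$. From every stage there is a transition map that is divisible by $[y]$, so $y$ acts bijectively on $H_*(T)$.

We claim that the components of $T$ are simple. Any two classes $g\in\pi_1T$ and $a\in\pi_iT$ with the same base point come from some stage $j$, where we may take the base point to be a point $x$ given by an object of $\cA$. Choose $f\colon j'\to j$ with $2[x]\le[\pi(f)]$. Up to homotopy, the transition map for $f$ factors through translation by $2x$, so $g$ acts trivially on $a$ by Lemma~\ref{lem:cyc}.

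Thus $y\colon T\to T$ is a homology isomorphism between spaces with simple components, and hence an equivalence.
\end{proof}

\subsection{Absorbing classes}\label{sec:abs}

\begin{notation}
Put $P_\bullet:=\Kp(m_\bullet\cB)$. The functors $B_\bullet\mapsto(B_j/B_i)_{i\le j}$ induce a map $P_\bullet\to R_\bullet$. By Corollary~\ref{cor:add}(2), this map and the initial vertex give equivalences $P_p\simeq P_0\times R_p$. So $P_\bullet$ is the nerve of a left fibration over $\BR$. It is classified by the $R$-space $\Kp(\cB)$, on which $R$ acts by translation. By Lemma~\ref{lem:model} and Theorem~\ref{thm:loc}, the functor $q$ induces an equivalence $|P_\bullet|\simeq\Kp(\cB/\cA)$. We write $P^v_\bullet\subseteq P_\bullet$ for the preimage of the component $v$. This is again a left fibration over $R_\bullet$, with fiber $\Kp(\cB)_v$.
\end{notation}

\begin{propn}\label{propn:abs}
If $v$ absorbs $\cA$, then the $R$-space $\Kp(\cB)_v$ is local.
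\end{propn}

\begin{proof}
For a necklace $N=\Delta^{n_1}\vee\dots\vee\Delta^{n_k}$, the simplicial space $[p]\mapsto\Map(N,s(m_p\cB))$ is the Rezk nerve of $\prod_imS_{n_i}\cB$. Let $\cM_N$ be the full subcategory of this product on the lists $(B^1,\dots,B^k)$ of filtered objects with $\sum_i[qB^i]=v$. Applying Theorem~\ref{thm:nec} in each degree $p$, we see that $P^v_\bullet$ is the colimit over $\Nec^\op$ of the Rezk nerves of the categories $\cM_N$. Observation~\ref{obs:free} then gives an equivalence of $R$-spaces
\[ \Kp(\cB)_v\simeq\colim_{N\in\Nec^\op}\Fr(\cM_N). \]
Here $\cM_N\to\BR$ takes a list of large subobjects $C^i\subseteq B^i$ to a morphism in the component $\sum_i[B^i/C^i]$.

The functor $q$ maps $\cM_N$ to the groupoid $\prod_iS_{n_i}(\cB/\cA)^\simeq$. Hence $\cM_N$ is the colimit of the fibers of this functor, and each fiber is the coproduct of its connected components. As local $R$-spaces are closed under colimits, it suffices to check that each such component $\cJ$ satisfies the hypotheses of Proposition~\ref{propn:local}.

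Any cospan in $\cJ$ extends to a commutative square, since the intersection of two large subobjects is large. Two parallel morphisms in $\cJ$ become equal in $\cB/\cA$, so the kernel of their difference is a large subobject that equalizes them. (All subobjects carry the induced filtration.) A connected category with these two properties is cofiltered.

Finally, let $(B^1,\dots,B^k)$ be an object of $\cJ$ and let $A\in\cA$. The direct sum $B$ of the total objects lies over $v$, so it has a large subobject $B'$ with $[A]\le[B/B']$. The subobjects $C^i:=B'\cap B^i$ are large, and so define a morphism in $\cJ$ with target $(B^1,\dots,B^k)$. Since $\bigoplus_iB^i/C^i$ surjects onto $B/B'$, we have $[A]\le\sum_i[B^i/C^i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Let $P'_\bullet\to R'_\bullet$ be the levelwise group completion of $P_\bullet\to R_\bullet$, so that $P'_0=K(\cB)$ and $P'_p\simeq P'_0\times R'_p$. For both $P^v_\bullet\to R_\bullet$ and $P'_\bullet\to R'_\bullet$, the simplicial operators act on fibers by translations. These are equivalences, by Proposition~\ref{propn:abs} in the first case and because $K(\cB)$ is grouplike in the second. So all naturality squares of both maps are cartesian, and descent for colimits of spaces gives a map of fiber sequences
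\[
\begin{tikzcd}
\Kp(\cB)_v\ar[r]\ar[d] & {|P^v_\bullet|}\ar[r]\ar[d] & {|R_\bullet|}\ar[d]\\
K(\cB)\ar[r] & {|P'_\bullet|}\ar[r] & {|R'_\bullet|}.
\end{tikzcd}
\]
Group completion commutes with geometric realization. The $\Einf$-monoid $|R_\bullet|$ is connected, hence grouplike, so the right vertical map is an equivalence. The left square is therefore cartesian. By Theorem~\ref{thm:loc}, $q$ identifies the middle vertical map with $\Kp(\cB/\cA)_v\to K(\cB/\cA)$, so this is the required square. The statement about fibers follows from Quillen's localization theorem, which is the group completion of Theorem~\ref{thm:loc}.
\end{proof}

\section{Coherent sheaves}\label{sec:coh}

Let $X$ be a noetherian scheme. In \S\ref{sec:sq} we check the absorption condition for sheaves of full support and deduce Theorem~\ref{thm:coh}. We then draw some consequences in \S\ref{sec:cons}.

\subsection{The cartesian square}\label{sec:sq}

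\begin{observation}
For a coherent sheaf $E$, consider the function $X\to\mathbb{N}\cup\{\infty\}$ that records the lengths of its stalks. It is zero off the support, finite and positive at the generic points of the support, and infinite elsewhere, so it contains the same information as the type of $E$. It is also additive in short exact sequences. The type therefore depends only on the class of $E$ in $\pi_0\Gp(X)$, which gives the decomposition of $\Gp(X)$ used in Theorem~\ref{thm:coh}.
\end{observation}

\begin{lemma}\label{lem:geom}
Let $\cA\subseteq\Coh X$ consist of the sheaves that vanish at all generic points of $X$. For every $A\in\cA$ and every coherent sheaf $E$ with support $X$, there is a large subsheaf $E'\subseteq E$ with $[A]\le[E/E']$ in $\Kp_0(\cA)$.
\end{lemma}

\begin{proof}
By noetherian induction we may assume that $A\ne0$ and that the claim holds, for all $E$, for every proper quotient of $A$. Let $w$ be a generic point of the support of $A$, and let $I$ be the ideal sheaf of its reduced closure. This closure contains no generic point of $X$, so $E_1:=IE$ is large in $E$. In particular, $E_1$ also has support $X$.

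By Nakayama's lemma, $(E/E_1)_w$ is a non-zero $k(w)$-vector space. The stalk $A_w$ is non-zero of finite length, and so contains a copy of $k(w)$. There is thus a non-zero map $(E/E_1)_w\to A_w$, which extends to an open neighbourhood $U$ of $w$. If $J$ is an ideal sheaf defining $X\setminus U$, then every map of coherent sheaves $F|_U\to A|_U$ is induced by a map $J^nF\to A$ for some $n$ \cite[Tag 01YB]{St}. Taking $F=E/E_1$ and passing to the image, we get a non-zero subsheaf $A'\subseteq A$ that is a subquotient of $E/E_1$.

By the inductive hypothesis there is a large subsheaf $E_2\subseteq E_1$ with $[A/A']\le[E_1/E_2]$. Then
\[ [A]=[A']+[A/A']\le[E/E_1]+[E_1/E_2]=[E/E_2].\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
The sheaves with support contained in $Z$ form a Serre subcategory of $\Coh X$. By Observation~\ref{obs:serre}, its partial $K$-theory is the union of the corresponding components of $\Gp(X)$. Each such sheaf has a finite filtration by powers of the ideal of $Z$, so Theorem~\ref{thm:dev} identifies this union with $\Gp(Z)$, compatibly with types. We may therefore assume that $X=Z$ is reduced.

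Take $\cB=\Coh X$, and let $\cA$ be as in Lemma~\ref{lem:geom}. Passing to stalks identifies $\cB/\cA$ with the product of the categories of finite-dimensional vector spaces over the fields $k(\eta)$; compare \cite[\S 7.5]{Q}. Thus $\nu$ is an element of $\Kp_0(\cB/\cA)$. Since all $\nu(\eta)$ are positive, every sheaf lying over $\nu$ has support $X$. Hence $\Kp(\cB)_\nu=\Gp(X)_{X,\nu}$, and $\nu$ absorbs $\cA$ by Lemma~\ref{lem:geom}. Now apply Theorem~\ref{thm:fib}.
\end{proof}

\subsection{Stability and descent}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Let $k$ be a field and $n\geq1$. The surjection $GL_n(k)\to K_1(k)$ factors through $\pi_1\Kp(k)_n$, so the map from $\Kp(k)_n$ to the rank $n$ component of $K(k)$ has connected fibers. By Theorem~\ref{thm:coh}, $\pi_0\Gp(X)_{Z,\nu}$ therefore maps bijectively to the set of classes in $G_0(Z)$ with generic ranks $\nu$. This proves (1).

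For (2), let $F$ be the function field. As $F$ is infinite, the map $BGL_n(F)\to\Kp(F)_n\simeq|\RBS(F^n)|$ is the plus construction, by \cite[\S 7]{J} and \cite[Theorem 5.15]{CJ}. Since $F$ has many units and stable rank one, \cite[Theorem 3.10]{Sch} says that $\pi_iBGL_m(F)^+\to\pi_iBGL_{m+1}(F)^+$ is bijective for $i<m$ and surjective for $i=m$. Hence the map from $\Kp(F)_n$ to the rank $n$ component of $K(F)$ has $(n-1)$-connected fibers. By Theorem~\ref{thm:coh}, the map $\Gp(X)_n\to G(X)_n$ has the same fibers.
\end{proof}

\begin{cor}
If $X=U\cup V$ is an open cover, then
\[ \Gp(X)\simeq\Gp(U)\times_{\Gp(U\cap V)}\Gp(V). \]
\end{cor}

\begin{proof}
A type on $X$ is the same as a pair of types on $U$ and $V$ that agree on $U\cap V$, so we may fix a type $(Z,\nu)$. The square of Theorem~\ref{thm:coh} is natural for restriction to open subschemes, and it suffices to check the claim for its other three corners. For $G(Z)$ it is the Mayer--Vietoris property of $G$-theory \cite[\S 7.3]{Q}. For the two products over the generic points of $Z$ it is immediate.
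\end{proof}

We end by showing that the resolution theorem has no analogue for $\Kp$. It fails trivially on $\pi_0$ because of torsion modules, but the failure persists when these are discarded:

\begin{ex}
The rank one component of the partial $K$-theory of finitely generated free abelian groups is $|\RBS(\mathbb{Z})|\simeq B\{\pm1\}$. On the other hand, Theorem~\ref{thm:coh} shows that $\Gp(\operatorname{Spec}\mathbb{Z})_1\to G(\operatorname{Spec}\mathbb{Z})_1$ has the same fiber as the map from $\Kp(\mathbb{Q})_1\simeq B\mathbb{Q}^\times$ to the rank one component of $K(\mathbb{Q})$. The fundamental group of this fiber is $K_2(\mathbb{Q})$, so we have an exact sequence
\[ K_2(\mathbb{Z})\longrightarrow K_2(\mathbb{Q})\longrightarrow\pi_1\Gp(\operatorname{Spec}\mathbb{Z})_1. \]
Since $K_2(\mathbb{Z})$ is finite and $K_2(\mathbb{Q})$ is infinite, the group on the right is infinite. The inclusion of free abelian groups into finitely generated ones is therefore not an equivalence on $\Kp$ in rank one.
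\end{ex}

\end{document}
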